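\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{Ehrhart positivity of hypersimplices by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni proved that the Ehrhart polynomial of every hypersimplex has positive
coefficients. We give a one-page proof from the definition. We count the points
of $\{0,\dots,t\}^n$ with coordinate sum $kt$ together with those with sum
$kt+1$. One double count shows that these two families satisfy a recurrence with
nonnegative coefficients, and the theorem follows by induction.
\end{abstract}

\maketitle

\section{Introduction}

Write $|x|$ for the sum of the coordinates of a vector $x$. The hypersimplex is
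the polytope $\Delta_{k,n}=\{x\in[0,1]^n:|x|=k\}$. Its Ehrhart function is
\[
E_{k,n}(t)=\#\{x\in\{0,1,\dots,t\}^n:\ |x|=kt\},\qquad t=0,1,2,\dots
\]
For $k=0$ and $k=n$ the hypersimplex is a point, and $E_{k,n}=1$. All other
cases are covered by the following theorem.

\begin{theorem}[Ferroni \cite{Fer}]\label{thm:main}
For $1\le k\le n-1$, the function $E_{k,n}(t)$ is a polynomial of degree $n-1$
in which the coefficients of $1,t,\dots,t^{n-1}$ are all strictly positive.
\end{theorem}

\subsection*{Previous proofs}
Theorem~\ref{thm:main} solved a problem of Stanley
\cite[Ch.~4, Problem~62(e)]{EC1}. It is the uniform case of a conjecture on
matroid polytopes by De~Loera, Haws and K\"oppe \cite{DHK}, who proved it for
$k=2$. The proofs we know are of two kinds.

Proofs of the first kind start from Katzman's alternating formula \cite{Kat}
for $E_{k,n}$, expand it in Stirling numbers, and then cancel the signs.
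Ferroni \cite{Fer} does this with a bivariate generating function for weighted
Lah numbers and Worpitzky's identity. Hanely et al.\ \cite{Han} use
inclusion--exclusion on weighted permutations, and Ferroni and McGinnis
\cite{FM} extend the theorem to slices of boxes. The most direct earlier proof
that we know is due to McGinnis \cite[Section~2]{McG}. He interprets each term
of the expanded sum by a bijection with cycle-ordered weighted permutations, and
then applies inclusion--exclusion.

Proofs of the second kind treat much larger classes of polytopes and need more
machinery. Ferroni, Morales and Panova \cite{FMP} treat lattice path matroids,
using subdivisions into snake matroids and their earlier positivity theorem for
order polynomials of fences. A recent preprint of Li and Shao \cite{LS} treats
all integral polypositroids, using inclusion--exclusion and integral operators.

\subsection*{What is new}
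We give a proof in which there are no signs to cancel. The idea is to carry one
extra quantity through an induction on $n$, namely
\[
F_{k,n}(t)=\#\{x\in\{0,1,\dots,t\}^n:\ |x|=kt+1\}.
\]
The families $E$ and $F$ satisfy a closed recurrence whose coefficients are
polynomials in $t$ with nonnegative coefficients.

Section~\ref{sec:proof} is the entire proof. It uses no formula for $E_{k,n}$,
no generating functions, no inclusion--exclusion, and no Stirling, Lah or
Eulerian numbers. It quotes no result, not even Ehrhart's theorem that $E_{k,n}$
is a polynomial.

The rest of the paper is not needed for Theorem~\ref{thm:main}.
Section~\ref{sec:more} reads off some consequences of the recurrence, including
a formula for $E_{k,n}$ as a positive sum of products of linear factors. To our
knowledge, the proof and this formula are new. For completeness, an appendix
derives Ferroni's own formula for the coefficients.

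Recurrences of this general shape are classical for B-splines \cite{dBH} and
discrete B-splines \cite{CLR}. Our double count can be seen as a lattice
analogue of the Stokes' theorem argument of de~Boor and H\"ollig \cite{dBH}. The
point here is that the two levels $kt$ and $kt+1$ give a system that is both
closed and positive.

\section{The proof}\label{sec:proof}

Fix integers $t\ge0$ and $1\le k\le d$. In the box $\{0,\dots,t\}^d$ consider
three sets of points:
\[
\text{the \emph{floor} } |x|=(k-1)t,\qquad
\text{the \emph{slab} } (k-1)t<|x|\le kt,\qquad
\text{the \emph{ceiling} } |x|=kt+1.
\]
The floor has $E_{k-1,d}$ points and the ceiling has $F_{k,d}$ points. Let
$M_{k,d}=M_{k,d}(t)$ be the number of points in the slab.

\begin{lemma}\label{lem:rec}
For $1\le k\le d$ and $t\ge0$,
\begin{align}
E_{k,d+1}&=M_{k,d}+E_{k-1,d},\label{eq:E}\\
F_{k,d+1}&=M_{k,d}+F_{k,d},\label{eq:F}\\
d\,M_{k,d}&=(d-k+1)\,t\,E_{k-1,d}+(kt+1)\,F_{k,d}.\label{eq:M}
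\end{align}
\end{lemma}

\begin{proof}
Deleting the last coordinate is a bijection from the points of
$\{0,\dots,t\}^{d+1}$ with sum $s$ to the points of $\{0,\dots,t\}^d$ with sum
in $[s-t,s]$. For $s=kt$ the image is the slab together with the floor. For
$s=kt+1$ it is the slab together with the ceiling. This proves \eqref{eq:E} and
\eqref{eq:F}.

The left side of \eqref{eq:M} counts the pairs $(x,i)$ with $x$ in the slab and
$1\le i\le d$. Given such a pair, let the $i$th coordinate of $x$ run through
$0,\dots,t$, keeping the others fixed. The coordinate sum runs through $t+1$
consecutive integers. One of them, $|x|$, lies strictly between $(k-1)t$ and
$kt+1$. These two numbers differ by $t+1$, so exactly one of them is attained.
Thus $(x,i)$ determines a unique point $y$ on the floor or the ceiling that
differs from $x$ only in coordinate~$i$.

Now count the pairs that give a fixed $y$. If $y$ is on the floor, we obtain
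them by choosing $i$ and raising $y_i$ to any of the $t-y_i$ larger values.
Every such move lands in the slab, because it changes the sum by at least $1$
and at most $t$. This gives $\sum_i(t-y_i)=(d-k+1)t$ pairs. Likewise, if $y$ is
on the ceiling, we choose $i$ and lower $y_i$ to any of the $y_i$ smaller
values. This gives $\sum_i y_i=kt+1$ pairs, and \eqref{eq:M} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $d$ that, for $1\le k\le d$, both $E_{k-1,d}$ and
$F_{k,d}$ are polynomials in $t$ of degree at most $d-1$ with nonnegative
coefficients. For every $d$ we have $E_{0,d}=1$ and $F_{d,d}=0$, and this
includes the whole case $d=1$. If the claim holds for $d$, then by \eqref{eq:M}
each $M_{k,d}$ is a polynomial of degree at most $d$ with nonnegative
coefficients. By \eqref{eq:E} and \eqref{eq:F}, so are $E_{k,d+1}$ and
$F_{k,d+1}$ for $1\le k\le d$. This proves the claim for $d+1$.

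For strict positivity, write $\succeq$ for coefficientwise inequality. We show
that
\[
E_{k,d+1}\succeq(1+t)\Bigl(1+\frac t2\Bigr)\cdots\Bigl(1+\frac td\Bigr)
\qquad(1\le k\le d).
\]
For $d=1$ we have $E_{1,2}=1+t$. For $d\ge2$ we may assume $k\ge2$, since the
reflection $x\mapsto(t,\dots,t)-x$ gives $E_{1,d+1}=E_{d,d+1}$. By \eqref{eq:E},
\eqref{eq:M} and the nonnegativity just proved,
$E_{k,d+1}\succeq(1+t/d)\,E_{k-1,d}$. As $1\le k-1\le d-1$, the bound follows by
induction. Taking $d=n-1$ proves the theorem.
\end{proof}

\section{Consequences of the recurrence}\label{sec:more}

\subsection*{Half-open hypersimplices}
The polynomial $M_{k,d}$ counts the lattice points in dilates of the half-open
hypersimplex $\{x\in[0,1]^d:k-1<|x|\le k\}$, and \eqref{eq:E} is the usual
relation between the closed and half-open versions. The coefficients of
$t,\dots,t^d$ in $M_{k,d}$ are positive. Indeed, $M_{1,d}=E_{1,d+1}-1$, and
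$M_{k,d}\succeq(t/d)E_{k-1,d}$ for $k\ge2$. Hence the independence polytope
$\{x\in[0,1]^d:|x|\le k\}$ of the uniform matroid, whose Ehrhart polynomial is
$1+M_{1,d}+\dots+M_{k,d}$, is also Ehrhart positive. These results were first
proved in \cite{Fer2}.

\subsection*{Eulerian numbers}
Put $a_{k,d}=d!\,[t^d]M_{k,d}$ for $1\le k\le d$, and $a_{k,d}=0$ otherwise. By
\eqref{eq:E} and \eqref{eq:F}, the polynomials $E_{k,d+1}$, $F_{k,d+1}$ and
$M_{k,d}$ have the same coefficient of $t^d$. So the top-degree part of
\eqref{eq:M} reads
\[
a_{1,1}=1,\qquad a_{k,d}=(d-k+1)\,a_{k-1,d-1}+k\,a_{k,d-1}\quad(d\ge2).
\]
This is the recurrence of the Eulerian numbers, which are classically the
normalized volumes of the hypersimplices. Lemma~\ref{lem:rec} thus extends the
Eulerian recurrence from the volume to the whole Ehrhart polynomial.

\subsection*{An explicit positive formula}
For a word $w\in\{0,1\}^n$ and $0\le j\le n-1$, let $p_j$ and $q_j$ be the
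numbers of ones and zeros among $w_1,\dots,w_j$. For $1\le j\le n-1$ set
\[
L_j(w)=
\begin{cases}
(q_j+1)t+j&\text{if } w_jw_{j+1}=11,\\
(q_j+1)t&\text{if } w_jw_{j+1}=10,\\
p_jt+1&\text{if } w_jw_{j+1}=01,\\
p_jt+1+j&\text{if } w_jw_{j+1}=00.
\end{cases}
\]

\begin{proposition}\label{prop:words}
For $1\le k\le n-1$,
\[
(n-1)!\,E_{k,n}(t)=\sum_w\ \prod_{j=1}^{n-1}L_j(w),
\]
where the sum is over the $\binom{n-1}{k}$ words $w\in\{0,1\}^n$ with
$p_{n-1}=k$ and $w_n=1$.
\end{proposition}

\begin{proof}
For $0\le k\le n$, let $e_{k,n}$ be the sum on the right, and let $f_{k,n}$ be
the same sum with $w_n=0$ in place of $w_n=1$. Splitting the words of length
$d+1$ according to the letter $w_d$ gives, for $1\le k\le d$,
\begin{align*}
e_{k,d+1}&=\bigl((d-k+1)t+d\bigr)\,e_{k-1,d}+(kt+1)\,f_{k,d},\\
f_{k,d+1}&=(d-k+1)t\;e_{k-1,d}+(kt+1+d)\,f_{k,d}.
\end{align*}
Substituting \eqref{eq:M} into \eqref{eq:E} and \eqref{eq:F} shows that
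$(n-1)!\,E_{k,n}$ and $(n-1)!\,F_{k,n}$ satisfy the same recurrence. The boundary
values also agree: $f_{d,d}=0$ is an empty sum, and $e_{0,d}=(d-1)!$ comes from
the single word $0\cdots01$.
\end{proof}

\begin{example}
For the octahedron $\Delta_{2,4}$ the words are $0111$, $1011$ and $1101$. They
give
\begin{align*}
6E_{2,4}(t)&=(2t+2)(2t+3)+t(t+1)(2t+3)+(t+1)\,t\,(2t+1)\\
&=4t^3+12t^2+14t+6.
\end{align*}
\end{example}

\appendix
\section{Ferroni's formula for the coefficients}

Ferroni deduced Theorem~\ref{thm:main} from a different positive formula.
Nothing above depends on it. The derivation below is a condensed form of the
arguments in \cite{Fer,Han,McG}, and we claim no new idea in it.

Let $A(m,j)$ be the number of permutations of $m$ letters with $j$ descents,
with $A(0,0)=1$. The weighted Lah number $W(\ell,n,r)$ counts the partitions of
$\{1,\dots,n\}$ into $r$ linearly ordered blocks in which exactly $\ell$
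elements are smaller than the first element of their block. The formula states
that, for $1\le k\le n-1$ and $0\le m\le n-1$,
\begin{equation}\label{eq:lah}
(n-1)!\,[t^m]E_{k,n}(t)=\sum_{\ell=0}^{k-1}W(\ell,n,m+1)\,A(m,k-1-\ell).
\end{equation}

To prove it, let $t\ge1$ and write $y^{\overline r}=y(y+1)\cdots(y+r-1)$. Apply
inclusion--exclusion to the conditions $x_i>t$. For
$S\subseteq\{1,\dots,n\}$ put $j=\#S$ and $y=(k-j)t$. Then
\[
(n-1)!\,E_{k,n}(t)
=(n-1)!\sum_{S:\,j<k}(-1)^j\binom{y-j+n-1}{n-1}
=\sum_{S:\,j<k}\frac{(-y)^{\overline j}\;y^{\overline{n-j}}}{y}.
\]
The polynomial $y^{\overline r}$ enumerates the permutations of $r$ letters by
their number of cycles \cite[Ch.~1]{EC1}. So the last numerator enumerates the
permutations $\sigma$ of $\{1,\dots,n\}$ that preserve $S$, with weight $-y$ for
each cycle inside $S$ and weight $y$ for each other cycle. For fixed $\sigma$,
the set $S$ ranges over the unions of cycles of $\sigma$ with fewer than $k$
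elements. Hence
\[
(n-1)!\,[t^m]E_{k,n}(t)
=[z^k]\Bigl(\sum_{i\ge1}i^mz^i\Bigr)\sum_\sigma\prod_{c}\bigl(1-z^{\#c}\bigr),
\]
where $\sigma$ runs over the permutations with $m+1$ cycles and $c$ over the
cycles of $\sigma$. By Euler's identity
$\sum_{i\ge1}i^mz^i=(1-z)^{-m-1}\sum_jA(m,j)z^{j+1}$ \cite[Ch.~1]{EC1}, this
equals
\[
[z^k]\Bigl(\sum_jA(m,j)z^{j+1}\Bigr)
\sum_\sigma\prod_c\bigl(1+z+\dots+z^{\#c-1}\bigr).
\]
A linearly ordered block is a cycle with a chosen first element. The $\#c$
choices leave $0,1,\dots,\#c-1$ smaller elements in the block. So the sum over
$\sigma$ is $\sum_\ell W(\ell,n,m+1)z^\ell$, which proves \eqref{eq:lah}.

\end{document}
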